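\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gep}{\varepsilon}

\begin{document}

\title[Dilute impurities and depinning]{Dilute impurities and depinning: the Labusch criterion for the Fukuyama--Lee--Rice model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an elastic phase field on the $d$-dimensional lattice, $d\ge3$, driven by a constant force through impurities that have concentration $n$ and independent uniform phases. The field is pinned below a threshold force and slides above it. We find the behavior of the threshold as $n\searrow0$ in terms of the Labusch parameter $\kappa$, which compares the curvature of an impurity potential with the stiffness of the medium. If $\kappa>1$ the threshold is asymptotic to $A_1n$, where $A_1>0$ is the explicit drag exerted by one impurity: this is the strong pinning law of Labusch. If $\kappa<1$ and $d=3$ it lies between $cn^2$ and $Cn^2\log^2(1/n)$, which gives the weak pinning exponent predicted by Lee and Rice. For $d\ge4$ it is $(A_k+o(1))n^k$, where $k=\lceil1/\kappa\rceil$ and $A_k$ is the drag exerted by clusters of $k$ impurities; $A_k$ is positive unless $1/\kappa$ is an integer.
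\end{abstract}

\maketitle

\section{Introduction}

This paper is about the force needed to set in motion an elastic medium that is held by a small concentration $n$ of impurities.

We work with the model of Fukuyama, Lee and Rice \cite{cf:FL,cf:LR}: a real field with harmonic elasticity, on which each impurity acts through a periodic potential with a random phase. It was introduced for charge density waves and it is the standard scalar model of a periodic structure in a disordered environment, see the review \cite{cf:BN}. The force of an impurity has zero average, so a large rigid medium is not pinned. The threshold is due to deformations, and to the metastable states that they create.

For $d\ge3$ the strength of an impurity is measured by the {\sl Labusch parameter} $\kappa$. This is the ratio between the most negative curvature of the potential and the stiffness that the medium opposes to a point force. The physics literature on charge density waves and on vortices in superconductors makes the following predictions.
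\begin{itemize}
\item If $\kappa>1$ an isolated impurity is bistable and dissipates energy when the medium is dragged across it. The impurities should then act independently, and the threshold should be $n$ times the drag of one of them. This is the {\sl strong pinning} theory of Labusch \cite{cf:Lab}, developed in \cite{cf:LO,cf:BGK}.
\item If $\kappa<1$ an isolated impurity exerts no drag. In $d=3$ the medium should be pinned collectively, by domains whose size is the Larkin length $1/n$, and the threshold should be of order $n^2$. This is {\sl weak pinning} \cite{cf:LR,cf:LO}.
\item Rare groups of weak impurities may act as a strong one. Buchacek, Geshkenbein and Blatter \cite{cf:BGB} find that close pairs contribute a term of order $n^2$ when $1/2<\kappa<1$. In high dimension rare configurations are expected to be the only source of pinning \cite{cf:Fisher,cf:CDR}.
\end{itemize}

To our knowledge none of these laws has been proved. Rigorous work has mostly dealt with interfaces. It covers the existence of a pinned phase \cite{cf:DDS,cf:DJS}, ballistic motion at large force \cite{cf:DS}, and criteria for a positive velocity \cite{cf:BT,cf:FI}. A one dimensional version of our model, with piecewise parabolic potential, is analyzed in \cite{cf:KM}. The closest results concern two other dilute limits. Courte, Dondl and Ortiz \cite{cf:CDO} obtain the order $\sqrt n$ for a dislocation line among random obstacles that always oppose its motion. Feldman and Kim \cite{cf:FK} express the pinning interval of the Bernoulli problem, to leading order, through a single defect, when the defects form a periodic array.

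We treat random impurities of arbitrary strength, and our results are of two kinds.
\begin{itemize}
\item We prove the strong pinning law, with its constant, for every $d\ge3$. For $d\ge4$ we show that it is the first of a sequence of laws: when $1/k<\kappa<1/(k-1)$ the threshold is asymptotic to a positive constant times $n^k$.
\item For $d=3$ and $\kappa<1$ we prove that the threshold is of order $n^2$, up to a logarithmic factor in the upper bound.
\end{itemize}
In particular the threshold is linear in the concentration if and only if $\kappa>1$, which is the Labusch criterion. The restriction to $d\ge3$ is natural, because in lower dimension an infinite medium opposes no stiffness to a point force and $\kappa$ is infinite.

\section{Model and results}

\subsection{The model and its threshold}
Let $d\ge3$ and $\bbT=\bbR/2\pi\bbZ$, and let $V$ be a smooth non constant function on $\bbT$. The classical choice is $V=-V_0\cos$. We set $v=V'$ and write $\Vert v\Vert$ for its supremum norm. All tori $\bbT^J$ carry the uniform probability measure.

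Each site $x$ of $\Lambda_N=(\bbZ/N\bbZ)^d$ carries a Poisson number $\sigma_x$ of impurities, with mean $n$. Impurity $i$ sits at $x_i$ and has a uniform phase $\beta_i\in\bbT$. All these variables are independent. For a field $\theta$ we set
\begin{equation}
\Delta\theta(x)=\sum_{y\sim x}\big(\theta(y)-\theta(x)\big),\qquad f(\theta)(x)=\sum_{i:\,x_i=x}v\big(\theta(x)-\beta_i\big).
\end{equation}
We write $f^J$ if only the impurities of a family $J$ are kept. The dynamics under a force $F\ge0$ is
\begin{equation}\label{eq:dyn}
\partial_t\theta=\Delta\theta-f(\theta)+F,
\end{equation}
and the {\sl threshold} is
\begin{equation}\label{eq:FN}
F_N=\max_{\theta\in\bbR^{\Lambda_N}}\ \min_{x\in\Lambda_N}\big(-\Delta\theta+f(\theta)\big)(x).
\end{equation}
The maximum is attained because $f$ is bounded and periodic, and because on a torus a lower bound on $-\Delta\theta$ bounds the oscillation of $\theta$.

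\begin{rem}\rm
The name is justified by the comparison principle for \eqref{eq:dyn}, see \cite{cf:Mid}. A minimizer of the energy at zero force is a subsolution, and it shows that $F_N\ge0$. If $F\le F_N$, a maximizer in \eqref{eq:FN} is a supersolution. The translates of these two fields by multiples of $2\pi$ then keep every solution bounded. If $F>F_N$ there is no stationary solution, so the solution started from the energy minimizer increases to infinity. Its oscillation stays bounded, hence it gains $2\pi$ everywhere in a finite time. It follows that all solutions slide at positive speed.
\end{rem}

We send $N\to\infty$ first, and we define
\[
\underline F(n)=\sup\{a:\ \lim_N\bbP(F_N\ge a)=1\},\qquad
\overline F(n)=\inf\{a:\ \lim_N\bbP(F_N\le a)=1\}.
\]

\subsection{Main results}
Let $G$ be the Green function of $-\Delta$ on $\bbZ^d$ and set
\begin{equation}
g=G(0),\qquad \kappa=g\max(-V'')>0,\qquad k=\lceil1/\kappa\rceil .
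\end{equation}
Now place only $j$ impurities in $\bbZ^d$, at sites $x_1,\dots,x_j$ that need not be distinct. Among the solutions of $-\Delta\theta+f(\theta)=0$ that vanish at infinity there is a smallest one, $\theta^-$ (Lemma~\ref{th:min}). It is the state reached by dragging the medium slowly forward. The mean drag of the family, and its sum over the shapes of size $k$, are
\begin{equation}\label{eq:Ak}
e(x_1,\dots,x_j)=\bbE\sum_{i=1}^jv\big(\theta^-(x_i)-\beta_i\big),\qquad
A_k=\frac1{k!}\sum_{x_2,\dots,x_k\in\bbZ^d}e(0,x_2,\dots,x_k).
\end{equation}
By Lemma~\ref{th:Ak} this sum has finitely many nonzero terms, $A_k\ge0$, and $A_k>0$ if and only if $k\kappa>1$. Moreover
\begin{equation}\label{eq:A1}
A_1=\frac1{2\pi g}\int_0^{2\pi}\Big(\max_{a'\le a}\Phi(a')-\Phi(a)\Big)\dd a,\qquad \Phi(a)=a+gv(a).
\end{equation}

\begin{theorem}\label{th:main}
Assume that $d\ge4$, or that $d=3$ and $\kappa\ge1$. Then
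\begin{equation}
\lim_{n\searrow0}\frac{\underline F(n)}{n^k}=\lim_{n\searrow0}\frac{\overline F(n)}{n^k}=A_k .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:three}
Assume that $d=3$ and $\kappa<1$. There exist $c,C>0$ such that for $n$ small
\begin{equation}
c\,n^2\le\underline F(n)\le\overline F(n)\le C\,n^2\log^2(1/n).
\end{equation}
\end{theorem}

The lower bounds are proved in Section~\ref{sec:lb} (Proposition~\ref{th:lb}) and the upper bounds in Section~\ref{sec:ub} (Proposition~\ref{th:ub}). Some comments are in order.
\begin{enumerate}
\item For $\kappa>1$, Theorem~\ref{th:main} is the strong pinning law. For $V=-V_0\cos$, expanding $\Phi$ near $\pi$ in \eqref{eq:A1} gives $A_1\sim9(\kappa-1)^2/(4\pi g)$ as $\kappa\searrow1$. This is the quadratic onset found in \cite{cf:BGK}.
\item Dimension three is special. For $d\ge4$ the exponent increases by one each time $1/\kappa$ crosses an integer. For $d=3$ it stops at $2$, however weak the impurities are.
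\item We expect that the logarithm in Theorem~\ref{th:three} can be removed, but we do not prove it. When $1/\kappa$ is an integer, Theorem~\ref{th:main} gives only $o(n^k)$. Our arguments use the comparison principle, so they do not cover the vector displacement of a vortex lattice.
\end{enumerate}

\subsection{Outline of the proofs}
Take one impurity at the origin, with phase zero, and give the field the value $s$ at infinity. Then $a=\theta(0)$ solves $\Phi(a)=s$, and the impurity exerts the force $(s-a)/g$. If $\kappa\le1$ the solution is unique and the average of this force over $s$ is zero. If $\kappa>1$ the smallest solution jumps, and the average is $A_1$. In the same way $j$ impurities can produce a jump only if $j\kappa>1$, so groups that do not interact would give the threshold $A_kn^k$.

The groups do interact, and $G$ is not summable. In a ball of radius $L$ the impurities can displace the field by $nL^2$ in the worst case. On the other hand a force of order $n^k$ is visible only when $n^kL^2\gg1$. So we have to exploit cancellations, and for large $k$ they must be exact. All of them come from the {\sl statistical tilt symmetry} \cite{cf:SVBO}: adding a deterministic function to $\theta$ amounts to shifting the phases, and this does not change their law.

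For the lower bounds we prove that the threshold is super-additive (Lemma~\ref{th:super}). A group of impurities adds at least the force that it can sustain in a ball with zero boundary condition, whatever the rest of the system does. We apply this to isolated groups of $k$ impurities and, for $d=3$, to Larkin domains. A super-additive inequality that reduces a dilute pinning problem to a one site computation was used, for equilibrium wetting, in \cite{cf:GL}. Ours has the same role and a different proof.

For the upper bound we work in a ball below the Larkin length. We give each group a smooth response, and we use the phases seen from the solution as variables. Their weight is a Jacobian, as in the Kac--Rice approach to depinning of \cite{cf:FLRT}. Under this weight the Green function of the linearized problem is a martingale as the groups are added one at a time. This is a non perturbative form of dimensional reduction \cite{cf:EL}. Matrix martingales built from successive eliminations appear, in another context, in \cite{cf:KS}. The martingale bounds give a continuous family of subsolutions, which crosses the ball. A discrete Alexandrov--Bakelman--Pucci argument \cite{cf:KT} then carries the estimate to the whole torus, much as in stochastic homogenization \cite{cf:CSW}.

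\section{Finitely many impurities}\label{sec:finite}

We let $B_R=\{x\in\bbZ^d:|x|<R\}$ and denote by $\partial D$ the outer boundary of $D$. The Dirichlet Green function $G_D$ is extended by zero outside $D$. For $y\in\partial D$, the quantity $H_D(x,y)=\Delta G_D(x,\cdot)(y)$ is the exit distribution of the simple random walk started at $x$. Constants $c,C$ may change from line to line, and they never depend on $n$ or $N$.

We use Harnack's inequality and the following standard estimates \cite[Ch.~4 and 6]{cf:LL}. We have $G(x)\asymp(1+|x|)^{2-d}$, and $G(x)<g$ for $x\ne0$. If $D=B_R$, $x,x'\in B_{R/2}$ and $y\in\partial D$, then
\begin{equation}\label{eq:pot}
0\le G(x-x')-G_D(x,x')\le CR^{2-d},\qquad \Big|\frac{H_D(x,y)}{H_D(0,y)}-1\Big|\le\frac{C|x|}R .
\end{equation}
We write $\succeq$ for stochastic domination.

\begin{lemma}\label{th:order}
Let $\varphi:\bbR\to\bbR$ be non decreasing. If $\bbP(Y\ge\varphi(t))\ge\bbP(Q\ge t)$ for every $t$, then $Y\succeq\varphi(Q)$.
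\end{lemma}

\begin{proof}
The set $\{t:\varphi(t)\ge a\}$ is empty, a half-line, or $\bbR$. The supremum of $\bbP(Q\ge t)$ over this set is $\bbP(\varphi(Q)\ge a)$, and by assumption it is at most $\bbP(Y\ge a)$.
\end{proof}

Let $D$ be a ball or all of $\bbZ^d$. Let $J$ be a finite family of impurities in $D$ and $X$ the set of their sites. We identify $\theta\in\bbR^X$ with its extension that is harmonic in $D\setminus X$ and vanishes outside $D$ (or at infinity). Let $\cL$ be the inverse of the matrix $(G_D(x,y))_{x,y\in X}$, so that $\cL\theta=-\Delta\theta$ on $X$. By the maximum principle the off-diagonal entries of $\cL$ are non positive and $\cL\ind\ge0$.

We call $\theta$ a {\sl supersolution} if $\cL\theta+f(\theta)\ge0$, and an {\sl equilibrium} if equality holds. The function
\begin{equation}
q(\theta)=-\langle\ind,\cL\theta\rangle
\end{equation}
is non increasing in $\theta$. At an equilibrium it is the total force $\sum_iv(\theta(x_i)-\beta_i)$.

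\begin{lemma}\label{th:min}
\begin{enumerate}
\item The solution of $\dot\theta=-\cL\theta-f(\theta)$ with $\theta(0)=-|J|\,\Vert v\Vert\,\cL^{-1}\ind$ satisfies $\dot\theta\ge0$. It converges to an equilibrium $\theta^-$ that lies below every supersolution.
\item Let $(h_i)_{i\in J}$ be IID with the law of $v(\beta_1)$. They can be coupled with the phases so that
\begin{equation}\label{eq:larkin}
\theta^-\le-\sum_{i\in J}h_i\,G_D(\cdot,x_i).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The system is cooperative and $\dot\theta(0)\ge0$, so $\dot\theta\ge0$ at all times. A supersolution satisfies $\cL\theta\ge-|J|\,\Vert v\Vert$. Hence it lies above $\theta(0)$, and then above $\theta(t)$ for all $t$. Since $-\theta(0)$ is a supersolution, the flow converges, and (1) follows. The same argument gives a smallest supersolution when a fixed function is added to $f$, and we need this generality for (2).

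Choose $i\in J$ and fix the other phases. Let $\theta_t$ be the smallest supersolution when impurity $i$ is replaced by the constant force $t\delta_{x_i}$. It is non increasing in $t$ and does not depend on $\beta_i$. If $v(\theta_t(x_i)-\beta_i)\ge t$, then $\theta_t$ is a supersolution of the original system. Therefore $\bbP(\theta^-\le\theta_t)\ge\bbP(h_i\ge t)$. For $\Upsilon$ bounded and non decreasing, Lemma~\ref{th:order} applied to $-\Upsilon(\theta^-)$ gives $\bbE\Upsilon(\theta^-)\le\bbE\Upsilon(\theta_{h_i})$.

We replace the impurities one after the other in this way. At the end the smallest supersolution is the right-hand side of \eqref{eq:larkin}. Strassen's theorem \cite{cf:St} turns the inequality for non decreasing functions into a coupling.
\end{proof}

For the rest of this section $D=\bbZ^d$. We set $G_J=(G(x_i-x_l))_{i,l\in J}$, and we let $v$ act on vectors coordinate by coordinate.

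\begin{lemma}\label{th:stable}
There is $r_0$ with the following property. Call $J$ {\sl stable} if $|J|<k$, or if $|J|=k$ and the diameter of $J$ exceeds $r_0$. For such $J$ the map $z\mapsto u=z+G_Jv(z)$ is a diffeomorphism of $\bbT^J$. The function $\phi_J(u)=v(z)$ is bounded in $C^2$, uniformly in $J$, and for every matrix $M$
\begin{equation}\label{eq:zero}
\int\det\big(1+M\,D\phi_J(u)\big)\,\phi_J(u)\dd u=0 .
\end{equation}
Moreover the mean drag of $J$ is zero.
\end{lemma}

\begin{proof}
The row sums of $G_J$ are at most $(k-1)g+\sup_{|x|>r_0/2}G(x)$, and $(k-1)\kappa<1$. So for $r_0$ large there is $\delta>0$ such that
\begin{equation}\label{eq:stab}
\Vert G_J\Vert\max(-v')\le1-\delta .
\end{equation}
Let $Z=\mathrm{diag}(v'(z_i))$. Then $1+G_J^{1/2}ZG_J^{1/2}\ge\delta$. Hence the differential $1+G_JZ$ has positive determinant and uniformly bounded inverse. A local diffeomorphism of the torus that is homotopic to the identity is a diffeomorphism, and the $C^2$ bound follows.

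Since $D\phi_J=Z(1+G_JZ)^{-1}$, the $i$-th component of \eqref{eq:zero} equals
\[
\int\det\big(1+(G_J+M)Z\big)\,v(z_i)\dd z .
\]
The determinant is affine in $v'(z_i)$ and $\int v=\int vv'=0$, so this integral vanishes. Finally, the forces at the unique equilibrium are $\phi_J(-\beta)$. The last claim is therefore \eqref{eq:zero} with $M=0$.
\end{proof}

\begin{lemma}\label{th:Ak}
The terms of the sum that defines $A_k$ are non negative, and they vanish when the diameter exceeds $r_0$. We have $A_k>0$ if and only if $k\kappa>1$, and \eqref{eq:A1} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:larkin} we have $q(\theta^-)\ge\sum_ih_i$, so $e\ge0$. The second claim is in Lemma~\ref{th:stable}.

Put all $k$ impurities at the origin. Let $\Phi(a)=a+g\sum_iv(a-\beta_i)$ and $\Phi^*(a)=\max_{a'\le a}\Phi(a')$. With the phases $\beta_i-s$ the total force is $(s-a(s))/g$, where $a(s)=\min\{a:\Phi(a)\ge s\}$ is the generalized inverse of $\Phi^*$. Both functions commute with the translation by $2\pi$, so
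\[
\int_0^{2\pi}\big(s-a(s)\big)\dd s=\int_0^{2\pi}\big(\Phi^*(a)-a\big)\dd a=\int_0^{2\pi}\big(\Phi^*(a)-\Phi(a)\big)\dd a .
\]
This gives \eqref{eq:A1}. It also shows that $e(0,\dots,0)>0$ exactly when $\Phi$ fails to be monotone with positive probability, that is when $k\kappa>1$. If $k\kappa=1$, every other shape has $\Vert G_J\Vert<kg$. It then satisfies \eqref{eq:stab} for some $\delta>0$, and its mean drag is zero.
\end{proof}

\section{The lower bounds}\label{sec:lb}

\begin{proposition}\label{th:lb}
For every $d\ge3$ we have $\liminf_{n\searrow0}n^{-k}\underline F(n)\ge A_k$. If $d=3$ there is $c>0$ such that $\underline F(n)\ge cn^2$ for $n$ small.
\end{proposition}

\subsection{Super-additivity}
We fix the positions of the impurities, so that only the phases are random. Let $J$ be a family of impurities and $D\subset\Lambda_N$. Let $\nu$ be a probability on $\Lambda_N$ and $h$ a function on $\Lambda_N$, neither depending on the phases. Let $Q$ be a bounded measurable function of $(\beta_i)_{i\in J}$. Suppose that for every value of these phases there is a field $\psi$, vanishing outside $D$, such that
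\begin{equation}\label{eq:yield}
-\Delta\psi+f^J(\psi)\ge Q\,\nu-h\qquad\text{on }\Lambda_N .
\end{equation}
We then say that $J$ {\sl yields} $Y=Q-\sum_xh(x)$ in $D$.

\begin{lemma}\label{th:super}
Let $J_1,\dots,J_m$ be disjoint families such that $J_j$ yields $Y_j$ in $D_j$. Assume that $D_j$ contains no impurity of $J_l$ for $l\ne j$. Then
\begin{equation}\label{eq:super}
N^dF_N\succeq\sum_{j=1}^mY_j+\sum_{i\notin\bigcup_jJ_j}v(-\beta_i).
\end{equation}
\end{lemma}

\begin{proof}
For a family $I$ and a function $w$, let $F(I,w)$ be given by \eqref{eq:FN} with $f^I(\theta)+w$ in place of $f(\theta)$. It is non decreasing in $w$. If $w$ is deterministic, write $w=N^{-d}\sum_xw(x)+\Delta b$ and substitute $\theta=\theta'+b$. This only shifts the phases, so
\begin{equation}\label{eq:tilt}
F(I,w)\stackrel{\mathrm{law}}=F(I,0)+N^{-d}\sum_xw(x).
\end{equation}

Suppose that $J\subset I$ yields $Y$ in a set $D$ that contains no impurity of $I\setminus J$. We claim that
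\begin{equation}\label{eq:step}
F(I,0)\succeq F(I\setminus J,0)+N^{-d}Y .
\end{equation}
Condition on the phases of $I\setminus J$. The function $\varphi(t)=F(I\setminus J,t\nu-h)$ is non decreasing. Fix $t$, and let $\theta_t$ be a maximizer in the definition of $\varphi(t)$. The shifted phases $\beta_i-\theta_t(x_i)$, $i\in J$, are independent and uniform. Let $Q'$ and $\psi$ be given by \eqref{eq:yield} for these phases. Adding $\psi$ to $\theta_t$ does not change the force of the impurities in $I\setminus J$. Hence, on the event $Q'\ge t$,
\[
-\Delta(\theta_t+\psi)+f^I(\theta_t+\psi)\ge\big(\varphi(t)-t\nu+h\big)+\big(Q'\nu-h\big)\ge\varphi(t).
\]
So $F(I,0)\ge\varphi(t)$ with conditional probability at least $\bbP(Q\ge t)$. Lemma~\ref{th:order} gives $F(I,0)\succeq\varphi(Q)$. Since $Q$ is independent of the phases of $I\setminus J$, \eqref{eq:tilt} turns this into \eqref{eq:step}.

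A single impurity $i$ yields $v(-\beta_i)$ in the empty set: take $\psi=0$, $\nu=\delta_{x_i}$ and $h=0$. We use \eqref{eq:step} to remove first the impurities outside $\bigcup_jJ_j$, and then the families $J_j$. The terms that appear are independent, and $F(\emptyset,0)=0$.
\end{proof}

The last sum in \eqref{eq:super} is centered. In the two applications below the $Y_j$ are bounded uniformly in $N$, and the families are selected by a rule of finite range. By Chebyshev's inequality, $\underline F(n)$ is then at least the limit of $N^{-d}\,\bbE\sum_jY_j$.

\subsection{Isolated groups}
Fix $R>2r_0$. Let $J$ consist of $k$ impurities and have diameter at most $r_0$. Take one of its sites as origin, by a translation covariant rule, and let $D=B_R$. Let $f_i=v(\theta^-(x_i)-\beta_i)$ be the forces in the smallest equilibrium of $J$ on $\bbZ^d$, and set
\[
\psi=-\sum_{i\in J}f_i\,G_D(\cdot,x_i),\qquad \nu=H_D(0,\cdot).
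\]
By \eqref{eq:pot} we have $|\psi(x_i)-\theta^-(x_i)|\le CR^{2-d}$. So $-\Delta\psi+f^J(\psi)$ is $O(R^{2-d})$ at the sites of $J$, and it is zero in the rest of $D$. On $\partial D$ it equals
\[
\sum_if_iH_D(x_i,\cdot)\ge\Big(\sum_if_i-\frac CR\Big)\nu .
\]
Hence $J$ yields $\sum_if_i-C/R$ in $D$.

We select all such families whose ball contains no other impurity. They are disjoint and Lemma~\ref{th:super} applies. The Mecke formula for the Poisson field and Lemma~\ref{th:Ak} give
\[
\underline F(n)\ge\big(A_k-C/R\big)\,n^k\,\big(1-O(nR^d)\big).
\]
We let $n\searrow0$ and then $R\to\infty$. This proves the first part of Proposition~\ref{th:lb}.

\subsection{Larkin domains in dimension three}
Let $d=3$, $L=K/n$, $R=ML$ and $D=B_R$. Here $K$ and $M$ are large, and $c,C$ do not depend on them. Let $J$ be any family of $m=\lfloor n|B_L|/2\rfloor$ impurities in $B_L$. Take for $\psi$ its smallest equilibrium $\theta^-$ in $D$, with forces $f_i$, and let $\nu=H_D(0,\cdot)$. Then \eqref{eq:yield} holds with $h=0$ and
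\[
Q=\min_{y\in\partial D}\ \sum_{i\in J}f_i\,\frac{H_D(x_i,y)}{\nu(y)} .
\]
We show that $\bbE Q\ge cL$. The idea is that the total force dominates a centered sum of size $\sqrt m\gg L$, while periodicity prevents it from being much below $-L$.

\subsubsection{A deterministic bound}
Minimize
\[
\tfrac12\langle\theta-s\ind,\cL(\theta-s\ind)\rangle+\sum_iV(\theta(x_i)-\beta_i)
\]
over $\theta\in\bbR^X$ and $s\in\bbR$. By periodicity there is a minimizer $(\theta^*,s)$ with $s\in[0,2\pi)$. The Euler--Lagrange equations are
\[
\cL\theta^*+f(\theta^*)=s\,\cL\ind,\qquad q(\theta^*)=-s\langle\ind,\cL\ind\rangle .
\]
The first one shows that $\theta^*$ is a supersolution, so $\theta^-\le\theta^*$. By \eqref{eq:pot} we have $G_D\ge c/L$ on $X\times X$. Since $\cL\ind\ge0$ and $\cL^{-1}\cL\ind=\ind$, this gives $\langle\ind,\cL\ind\rangle\le CL$. Therefore
\begin{equation}\label{eq:det}
\sum_if_i=q(\theta^-)\ge q(\theta^*)\ge-CL .
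\end{equation}

\subsubsection{Comparison with independent forces}
In the coupling \eqref{eq:larkin} the function $w=\sum_i(f_i-h_i)G_D(\cdot,x_i)$ is non negative, and it is harmonic in $D\setminus B_L$. By Harnack's inequality its values on $\partial B_{2L}$ are comparable with one another. The same is true of $G_D(0,\cdot)$. By the maximum principle there is $\lambda\ge0$ such that
\[
\lambda G_D(0,\cdot)\le w\le C\lambda G_D(0,\cdot)\qquad\text{outside }B_{2L}.
\]
Taking the Laplacian on $\partial D$, we get
\[
\lambda\nu\le\sum_i(f_i-h_i)H_D(x_i,\cdot)\le C\lambda\nu .
\]
Summing the upper bound over $\partial D$ gives $\sum_i(f_i-h_i)\le C\lambda$. Set $S=\sum_ih_i$ and $\chi_y=H_D(\cdot,y)/\nu(y)-1$. The lower bound and \eqref{eq:det} now give
\begin{equation}\label{eq:Qlb}
Q\ge S-\max_{y\in\partial D}\Big|\sum_ih_i\,\chi_y(x_i)\Big|+c\,(-CL-S)_+ .
\end{equation}

\subsubsection{Taking expectations}
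Each $\chi_y$ is harmonic in $D$, and $|\chi_y|\le C/M$ on $\partial B_{2L}$ by \eqref{eq:pot}. Represent $\chi_y(x_i)$ by means of $H'=H_{B_{2L}}$. The expectation of the maximum in \eqref{eq:Qlb} is then at most
\[
\frac CM\sum_{z\in\partial B_{2L}}\bbE\Big|\sum_ih_iH'(x_i,z)\Big|\le\frac{C\sqrt m}M\sum_{z\in\partial B_{2L}}H'(0,z)=\frac{C\sqrt m}M .
\]
We have $\bbE S=0$ and $\sqrt m\ge c\sqrt K\,L$. By the central limit theorem, $\bbE(-CL-S)_+\ge c\sqrt m$ if $K$ is large and $n$ is small. For $M$ large we conclude that $\bbE Q\ge c\sqrt m\ge cL$.

Finally, place $\lfloor N/(3R)\rfloor^3$ disjoint translates of $D$ in $\Lambda_N$. For each of them, the concentric ball of radius $L$ contains at least $m$ impurities with probability at least $1/2$. When it does, we select $m$ of them. Lemma~\ref{th:super} gives $\underline F(n)\ge cL/R^3=cM^{-3}K^{-2}n^2$, and Proposition~\ref{th:lb} is proved. \qed

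\section{The upper bound}\label{sec:ub}

We distinguish two cases, and in each we choose a length $L$. With $r=\log(1/n)$ and a constant $c_1\in(0,1]$ to be fixed, we set
\begin{equation}\label{eq:L}
L=\begin{cases}n^{-3k/4}&\text{if $d\ge4$ or $k=1$ (case (a))},\\ c_1/(nr)&\text{if $d=3$ and $k\ge2$ (case (b))}.\end{cases}
\end{equation}
In both cases $L\le n^{-k}$. We write $B=B_L$ and $\overline B=B\cup\partial B$.

\begin{proposition}\label{th:ub}
In case (a) we have $\limsup_{n\searrow0}n^{-k}\overline F(n)\le A_k$. In case (b) we have $\overline F(n)\le Cn^2r^2$ for $n$ small.
\end{proposition}

The main work is the following estimate in a ball.

\begin{proposition}\label{th:local}
Let $\gep\in(0,1]$ and $p\ge1$. There exist $c_1$ and $C_1$ such that, with $\eta=C_1+\gep n^kL^2$ and for $n$ small, the following holds with probability at least $1-n^p$. Every $\psi\in\bbR^{\overline B}$ such that
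\begin{equation}\label{eq:sup}
\psi\ge0\ \text{ on }\partial B,\qquad-\Delta\psi+f(\psi)\ge A_kn^k\ \text{ in }B
\end{equation}
satisfies $\psi(0)\ge-4\eta$.
\end{proposition}

\subsection{From a ball to the torus}
We first deduce Proposition~\ref{th:ub}. Take $p=6dk$ and $a=(8\eta+5)L^{-2}$. We prove that
\begin{equation}\label{eq:ubgoal}
\overline F(n)\le A_kn^k+2da .
\end{equation}
This is enough. In case (a) we have $L^{-2}=o(n^k)$ and $\gep$ is arbitrary. In case (b) we take $\gep=1$, and then $\eta$ is bounded.

Let $M=\lceil\pi d(L+1)\rceil$ and consider the paraboloids
\[
P(z)=\alpha+\xi\cdot z-a|z|^2,\qquad\alpha\in\tfrac{2\pi}7\bbZ,\quad\xi\in\tfrac{2\pi}M\bbZ^d .
\]
As functions on $\bbZ^d$ with values modulo $2\pi$, there are at most $7M^d$ of them. Call a site $x$ {\sl bad} if, for one of these $P$, the conclusion of Proposition~\ref{th:local} fails in the ball $x+B$ with the phases $\beta_i-P(x_i-x)$. Shifting the phases preserves their law, so a site is bad with probability at most $CL^dn^p$. These events have a finite range of dependence. Hence, in probability as $N\to\infty$,
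\begin{equation}\label{eq:fewbad}
N^{-d}\sum_{x\text{ bad}}\sigma_x^d\ \longrightarrow\ \bbE\big[\sigma_0^d;\ 0\text{ is bad}\big]\le CL^{d/2}n^{p/2}<\big(a/\Vert v\Vert\big)^d .
\end{equation}
The last inequality holds for $n$ small because $a\ge L^{-2}$ and $L\le n^{-k}$.

Suppose that $-\Delta\theta+f(\theta)\ge A_kn^k+2da$ on $\Lambda_N$, and view $\theta$ as a periodic function on $\bbZ^d$. Let $E_x$ be the set of $y\in\bbR^d$ for which $z\mapsto\theta(z)+\frac a2|z-y|^2$ is minimal at $z=x$. These sets cover $\bbR^d$, so by periodicity their volumes satisfy $\sum_{x\in\Lambda_N}|E_x|\ge N^d$.

Let $y\in E_x$ and let $\mathrm e$ be a coordinate vector. Comparing $x$ with $x\pm\mathrm e$ shows that $a(y-x)\cdot\mathrm e$ lies in an interval, independent of $y$, of length $\theta(x+\mathrm e)+\theta(x-\mathrm e)-2\theta(x)+a$. These $d$ lengths are non negative, and their sum is $\Delta\theta(x)+da\le\Vert v\Vert\sigma_x$. Therefore
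\begin{equation}\label{eq:vol}
|E_x|\le\big(\Vert v\Vert\sigma_x/a\big)^d .
\end{equation}

We now check that $E_x\ne\emptyset$ only if $x$ is bad. Say that $x=0$ and $y\in E_0$, so that $\theta(z)\ge\theta(0)+ay\cdot z-\frac a2|z|^2$ for all $z$. Choose $P$ with
\[
|\xi-ay|\le\frac1{L+1},\qquad \theta(0)+\frac a2L^2-2\le\alpha\le\theta(0)+\frac a2L^2-1 .
\]
Then $\psi=\theta-P$ is non negative on $\partial B$. Since $\Delta P=-2da$, it satisfies \eqref{eq:sup} for the phases $\beta_i-P(x_i)$. But $\psi(0)\le2-\frac a2L^2<-4\eta$, so the origin is bad.

Summing \eqref{eq:vol} over the bad sites gives $N^{-d}\sum_{x\text{ bad}}\sigma_x^d\ge(a/\Vert v\Vert)^d$. By \eqref{eq:fewbad} the probability of this event tends to zero, and \eqref{eq:ubgoal} follows. \qed

\subsection{Clusters and their responses}
The rest of the section proves Proposition~\ref{th:local}. Constants may now depend on $\gep$ and $p$, but not on $c_1$.

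Let $I$ be the set of impurities in $B$. We link two of them if their distance is at most $r$, and we call the connected components {\sl clusters}. A cluster is {\sl stable} in the sense of Lemma~\ref{th:stable}, or {\sl critical} if it has $k$ impurities and diameter at most $r_0$, or {\sl large} if it has more than $k$ impurities. To each cluster $J$ we attach a smooth {\sl response} $\phi_J:\bbT^J\to\bbR^J$ such that, coordinate by coordinate,
\begin{equation}\label{eq:resp}
\phi_J(u)\ge v\big(u-G_J\phi_J(u)\big).
\end{equation}
\begin{itemize}
\item If $J$ is stable, $\phi_J$ is the function of Lemma~\ref{th:stable}. Then \eqref{eq:resp} is an equality.
\item If $J$ is large, every coordinate of $\phi_J$ is the constant $\Vert v\Vert$.
\item If $J$ is critical, we run the flow of Lemma~\ref{th:min} on $\bbZ^d$, with phases $-u$, up to a fixed time $t_0$. With $\theta$ and $\dot\theta$ evaluated at that time, we set
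\[
\phi_{J,i}(u)=v\big(\theta(x_i)+u_i\big)+\dot\theta(x_i)/\sigma_{x_i}.
\]
The sum of these forces at a site $x$ is $-\cL\theta(x)$. Hence $\theta(x_i)=-(G_J\phi_J)_i$, and \eqref{eq:resp} follows from $\dot\theta\ge0$. Also $\sum_i\phi_{J,i}=q(\theta)$, so $\sum_i\int\phi_{J,i}$ tends to the mean drag of $J$ as $t_0\to\infty$.
\end{itemize}
There are finitely many critical shapes. So, for $t_0$ fixed, all the responses are uniformly bounded in $C^2$. We collect them in one map $\phi:\bbT^I\to\bbR^I$, and we set
\[
m_i=\int\phi_i,\qquad b(x)=A_kn^k\sum_{y\in B}G(x-y),\qquad\rho(x)=(r+|x|)^{2-d}.
\]
Note that $m_i=0$ in stable clusters. The next lemma, which involves only the positions, is proved in Appendix~\ref{sec:pos}.

\begin{lemma}\label{th:pos}
One can choose $t_0$, $K$ and $C$ so that for $n$ small, with probability at least $1-n^p/2$, the following hold for all $x\in\overline B$.
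\begin{enumerate}
\item At most $K$ impurities lie within distance $n^{-1/(2d)}$ of $x$.
\item $\sum_i\rho(x-x_i)^2\le\omega$, where $\omega=Cr^{-2}$ in case (a) and $\omega=C(r^{-2}+c_1/r)$ in case (b).
\item $\big|\sum_iG(x-x_i)m_i-b(x)\big|\le C+\frac\gep2n^kL^2$.
\item The sum of $G(x-x_i)$ over the impurities of critical clusters is at most $C(1+n^kL^2)$.
\end{enumerate}
\end{lemma}

We fix positions with these properties. In particular $|I|\le CL^d$.

\subsection{The Jacobian and its martingale}
Let $G'_{il}=G(x_i-x_l)$ if $i$ and $l$ belong to different clusters, and $G'_{il}=0$ otherwise. With $\rho_{il}=\rho(x_i-x_l)$ we have $0\le G'_{il}\le C\rho_{il}$. For $t\in[0,1]$, $u\in\bbT^I$ and $x\in\overline B$ we define
\[
\Psi_t(u)=u+tG'\phi(u)\in\bbT^I,\qquad W_x(u)=\sum_iG(x-x_i)\phi_i(u)-b(x).
\]

Enumerate the clusters as $J_1,\dots,J_m$. Let $T_j=D\phi_{J_j}(u_{J_j})$, extended by zero to an $I\times I$ matrix, and let $T_{\le j}=T_1+\dots+T_j$. Start from $\Gamma^0=tG'$ and set
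\begin{equation}\label{eq:rec}
\Gamma^j=\Gamma^{j-1}-\Gamma^{j-1}S_j\Gamma^{j-1},\qquad S_j=T_j(1+M_jT_j)^{-1},
\end{equation}
where $M_j$ is the $J_j\times J_j$ block of $\Gamma^{j-1}$, also extended by zero. We stop the recursion at the first index $\tau$ such that $|\Gamma^\tau_{il}-\Gamma^0_{il}|>2\rho_{il}$ for some $i,l$. We put $\tau=\infty$ if there is no such index.

For $j\le\tau$ we have $|\Gamma^{j-1}_{il}|\le C\rho_{il}$. Since $T_j=0$ for large clusters, it follows that
\begin{equation}\label{eq:small}
\Vert M_jT_j\Vert\le Cr^{2-d}.
\end{equation}
So \eqref{eq:rec} is well defined for $n$ small. The identity $1+\Gamma^0T_{\le j}=(1+\Gamma^0T_{\le j-1})(1+\Gamma^{j-1}T_j)$ gives, by induction,
\begin{equation}\label{eq:fact}
\Gamma^j=(1+\Gamma^0T_{\le j})^{-1}\Gamma^0,\qquad\det(1+\Gamma^0T_{\le j})=\prod_{j'\le j}\det(1+M_{j'}T_{j'})>0 .
\end{equation}
Note that $D\Psi_t=1+\Gamma^0T_{\le m}$. We measure the distance from the unperturbed situation by
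\[
\Xi_t(u)=\max\Big(\max_{j\le\tau\wedge m}\ \max_{i,l\in I}\frac{|\Gamma^j_{il}-\Gamma^0_{il}|}{\rho_{il}},\ \ \frac t\eta\max_{x\in\overline B}|W_x(u)|\Big).
\]
If $\Xi_t(u)\le2$, then $\tau=\infty$.

\begin{lemma}\label{th:layer}
If $C_1$ is large enough, then for $n$ small and every $t\in[0,1]$
\begin{equation}\label{eq:layer}
\int_{\{1\le\Xi_t\le2\}}|\det D\Psi_t(u)|\dd u\le CL^{2d}e^{-c/\omega}.
\end{equation}
\end{lemma}

\begin{proof}
For a cluster $J$ and a constant matrix $M$, the map $u\mapsto u+M\phi_J(u)$ of $\bbT^J$ has degree one. Hence
\begin{equation}\label{eq:degree}
\int\det(1+MD\phi_J)\dd u=1 .
\end{equation}
Suppose that $1+MD\phi_J$ is invertible everywhere. Differentiating \eqref{eq:degree} with respect to $M$ gives
\begin{equation}\label{eq:null}
\int\det(1+MD\phi_J)\,D\phi_J\,(1+MD\phi_J)^{-1}\dd u=0 .
\end{equation}

The matrix $M_j$ depends only on $u_{J_1},\dots,u_{J_{j-1}}$. We may therefore define a probability $\widetilde\bbP$ on $\bbT^I$ one cluster at a time. Given the earlier clusters, $u_{J_j}$ has density $\det(1+M_jT_j)$ if $j\le\tau$, and it is uniform otherwise. These are probability densities by \eqref{eq:small} and \eqref{eq:degree}. On $\{\tau=\infty\}$ the density of $\widetilde\bbP$ is $\det D\Psi_t$, by \eqref{eq:fact}. So the left-hand side of \eqref{eq:layer} is at most $\widetilde\bbP(\Xi_t\ge1)$.

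By \eqref{eq:rec} and \eqref{eq:null}, $\Gamma^{j\wedge\tau}$ is a martingale under $\widetilde\bbP$. Large clusters give no increment. Any other cluster $J_j$ has at most $k$ impurities and diameter at most $kr$, so the values of $\rho(x-\cdot)$ on it are comparable. Thus, for any $i'\in J_j$, the increment of the entry $(i,l)$ is at most
\[
C\rho_{ii'}\rho_{i'l}\le C\rho_{il}\,(\rho_{ii'}+\rho_{i'l}).
\]
Here we used that one of the two distances is at least $|x_i-x_l|/2$. By Lemma~\ref{th:pos}(2), the squares of these bounds add up to at most $C\rho_{il}^2\omega$. Azuma's maximal inequality gives
\begin{equation}\label{eq:az}
\widetilde\bbP\Big(\max_{j\le m}\big|\Gamma^{j\wedge\tau}_{il}-\Gamma^0_{il}\big|\ge\rho_{il}\Big)\le2e^{-c/\omega}.
\end{equation}

We turn to $W_x$. By Lemma~\ref{th:pos}(3), it differs from $\sum_iG(x-x_i)(\phi_i-m_i)$ by at most $C+\frac\gep2n^kL^2$. Large clusters do not contribute to this sum. By Lemma~\ref{th:pos}(1), the other clusters that come within distance $r$ of $x$ contribute at most $C$.

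For the remaining clusters, consider the conditional mean of $\phi_i-m_i$ given the earlier clusters. It is exactly zero in a stable cluster, by \eqref{eq:zero}. It is $O(r^{2-d})$ in a critical cluster, by \eqref{eq:small}. By Lemma~\ref{th:pos}(4), the total drift is at most $Cr^{2-d}(1+n^kL^2)$. What is left is a martingale whose increments are bounded by $C\rho(x-x_i)$. Its modulus exceeds $1$ with probability at most $2e^{-c/\omega}$.

For $C_1$ large and $n$ small we obtain $\widetilde\bbP(|W_x|\ge\eta)\le2e^{-c/\omega}$. We conclude by a union bound over $x$ and, in \eqref{eq:az}, over $i$ and $l$.
\end{proof}

\subsection{A continuous family of subsolutions}
We now bring in the phases. We look for solutions $u\in\bbT^I$ of
\begin{equation}\label{eq:cont}
\Psi_t(u)=\big(s+b(x_i)-\beta_i\big)_{i\in I}
\end{equation}
as $(t,s)$ moves at unit speed from $(0,-L^{d+1})$ to $(1,-L^{d+1})$, and then to $(1,0)$. At the starting point $\Psi_0$ is the identity and $\Xi_0=0$.

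By induction on $j$ in \eqref{eq:rec}, the set $\{\Xi\le2\}$ is closed in $[0,1]\times\bbT^I$, the function $\Xi$ is continuous on it, and $\{\Xi<2\}$ is open. On $\{\Xi\le2\}$ the matrices $(1+\Gamma^0T_{\le j})^{-1}=1-\Gamma^jT_{\le j}$ have bounded entries. In particular $D\Psi_t$ is invertible there. By the implicit function theorem the solution of \eqref{eq:cont} can be continued until $\Xi$ reaches $2$.

Recall that $|I|\le CL^d$, that $\rho_{il}\ge cL^{2-d}$, and that the responses are bounded in $C^2$. By \eqref{eq:fact}, the derivatives of $u$, of the matrices $\Gamma^j$ and of $W$ along the path are bounded by a power of $L$. So $\Xi$ is Lipschitz along the path with constant at most $L^\gamma$, for some $\gamma$ that depends only on $d$.

Mark on the path a mesh of step $L^{-\gamma}$. If $\Xi$ reaches $2$, then $\Xi\in[1,2]$ at one of the marked points. At that point the right-hand side of \eqref{eq:cont} belongs to $\Psi_t(\{1\le\Xi_t\le2\})$. For fixed $s$ this right-hand side is uniform on $\bbT^I$. By the area formula, the measure of the image is at most the integral in \eqref{eq:layer}. Hence $\Xi$ reaches $2$ with probability at most
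\[
CL^{\gamma+3d+1}e^{-c/\omega}.
\]
We have $L\le n^{-k}$, and $\omega r$ is as small as we wish when $c_1$ and then $n$ are small. So we can make this probability smaller than $n^p/2$.

Outside this event we have continuous solutions $u(s)$ of \eqref{eq:cont} for $t=1$ and $s\in[-L^{d+1},0]$, with $\Xi_1(u(s))\le2$. Set
\[
\theta^s(x)=s+b(x)-\sum_iG(x-x_i)\,\phi_i(u(s)).
\]
Then $|\theta^s-s|\le2\eta$ on $\overline B$. If $i$ belongs to the cluster $J$, then \eqref{eq:cont} says that $\theta^s(x_i)-\beta_i=(u_J-G_J\phi_J)_i$ modulo $2\pi$. So \eqref{eq:resp} gives
\begin{equation}\label{eq:sub}
-\Delta\theta^s+f(\theta^s)\le A_kn^k\qquad\text{in }B .
\end{equation}

Let $\psi$ satisfy \eqref{eq:sup}. Then $-\Delta\psi(x)\ge-\Vert v\Vert\sigma_x$ in $B$, so $\psi\ge-C|I|$. Hence $\theta^s<\psi$ on $\overline B$ for $s=-L^{d+1}$. Also, $\theta^s<\psi$ on $\partial B$ whenever $s<-2\eta$.

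Suppose that $\theta^s$ first touches $\psi$ at some $s<-2\eta$. At a contact point $x\in B$, \eqref{eq:sup} and \eqref{eq:sub} give $\Delta(\psi-\theta^s)(x)\le0$. So all the neighbors of $x$ are contact points too. The contact set then reaches $\partial B$, which is impossible. Therefore $\psi\ge\theta^{-2\eta}\ge-4\eta$. This proves Proposition~\ref{th:local}, and with it Theorems~\ref{th:main} and~\ref{th:three}. \qed

\appendix

\section{Estimates on the positions of the impurities}\label{sec:pos}

We prove Lemma~\ref{th:pos}. Since $|\overline B|\le Cn^{-dk}$, it is enough to treat a fixed $x$, with a failure probability below a large power of $n$. Let $\ell=n^{-1/(2d)}$. We say that $y$ is {\sl far} if $|y-x|>\ell$. In that case $\rho(x-y)$ and $G(x-y)$ are at most $Cn^{1/6}$.

\medskip\noindent{\it Proof of (1).}
The number of impurities within distance $\ell$ of $x$ is Poisson, with mean at most $Cn^{1/2}$. It exceeds $K$ with probability at most $(Cn^{1/2})^{K+1}$. We take $K\ge k$ large.

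\medskip\noindent{\it Proof of (2).}
By (1), the impurities that are not far contribute at most $Kr^{4-2d}\le Kr^{-2}$. The far ones give a Poisson sum with jumps at most $n^{1/3}$ and mean at most $\mu=n\sum_{|y|\le3L}\rho(y)^2$. The exponential Markov inequality with parameter $n^{-1/3}$ shows that this sum exceeds $2\mu+r^{-2}$ with probability at most $\exp(-n^{-1/3}r^{-2})$. Finally, $\mu\le CnL$ if $d=3$ and $\mu\le Cn\log L$ if $d\ge4$. So $\mu\le Cn^{1/4}$ in case (a), and $\mu\le Cc_1/r$ in case (b).

\medskip\noindent{\it Proof of (3) and (4).}
For $y\in B$ set $Y_y=\ind_{\{\sigma_y\le K\}}\sum_{i:\,x_i=y}m_i$. When (1) holds at every site, the indicator can be dropped. The variable $Y_y$ is bounded and depends only on the positions within distance $kr$ of $y$. It vanishes unless that neighborhood contains $k$ impurities, which has probability at most $Cn^kr^{dk}$.

Consider $\sum_yG(x-y)(Y_y-\bbE Y_y)$. The sites that are not far contribute at most $C$, by (1) and because $n\ell^2\le1$. We split the far sites into $O(r^d)$ sublattices, on each of which the $Y_y$ are independent. On one sublattice the terms are bounded by $Cn^{1/6}$. By \eqref{eq:L} their total variance is at most
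\[
Cn^kr^{dk}\sum_{|y|\le3L}G(y)^2\le n^{1/5}.
\]
By Bernstein's inequality, their sum exceeds $r^{-d}$ in modulus with probability at most $\exp(-n^{-1/7})$. So, with the required probability,
\begin{equation}\label{eq:conc}
\Big|\sum_{y\in B}G(x-y)\,(Y_y-\bbE Y_y)\Big|\le C .
\end{equation}

It remains to compute the means. Large clusters and the truncation contribute $O(n^{k+1}r^{dk})$ to $\bbE Y_y$. Stable clusters contribute nothing. A given family of $k$ impurities with diameter at most $r_0$ is a cluster with probability $1-O(nr^d)$. Let $y$ be at distance more than $r_0$ from the complement of $B$. The Mecke formula and translation invariance give
\[
\bbE Y_y=\big(A_k(t_0)+o(1)\big)\,n^k,
\]
uniformly in $y$. Here $A_k(t_0)$ is the sum in \eqref{eq:Ak}, restricted to the critical shapes and with $\sum_im_i$ in place of $e$. By Lemma~\ref{th:Ak} and the construction of the responses, $A_k(t_0)\to A_k$ as $t_0\to\infty$.

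At the $O(L^{d-1})$ remaining sites of $B$ we have $|\bbE Y_y|\le Cn^k$. The sum of $G(x-\cdot)$ over any set of $h$ sites is at most $Ch^{2/d}$, so these sites contribute $o(n^kL^2)$. Since $\sum_{y\in B}G(x-y)\le CL^2$, we can choose $t_0$, depending on $\gep$ but not on $n$, so that for $n$ small
\[
\Big|\sum_{y\in B}G(x-y)\,\bbE Y_y-b(x)\Big|\le\frac\gep2\,n^kL^2 .
\]
Together with \eqref{eq:conc}, this is (3). For (4) we repeat the argument with $m_i$ replaced by the indicator that $i$ belongs to a critical cluster. The corresponding means are at most $Cn^k$. \qed

\end{document}
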